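\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal stability of the Wehrl entropy]{Optimal stability of the generalized Wehrl entropy and of the concentration of homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lieb and Solovej, reproducing kernels maximize the local concentration and minimize the generalized Wehrl entropy among homogeneous polynomials of degree $N$ in $d+1$ complex variables. For $d\ge2$, stability was known only for small sets, for large degrees, or under a condition on the convex function near $1$. We prove it for sets of every measure, every non-affine convex function and every degree, for pure and mixed states. We also determine the best constant in the bound for the distance to the kernels, up to an absolute factor: in both problems the monomial $\zeta_0^{N-1}\zeta_1$ is essentially the worst case. In particular, the classical Wehrl inequality is stable with a constant independent of the degree and the dimension. In the limit $N\to\infty$ we obtain the optimal dependence on the measure of the set in the Bargmann--Fock space.
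\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write the points of $\C^{d+1}$ as $\zeta=(\zeta_0,\zeta')$ with $\zeta'=(\zeta_1,\dots,\zeta_d)$, and let $\sigma$ be the uniform probability measure on the unit sphere $\partial\mathbb B$. We work in the space $\Pp^d_N$ of holomorphic homogeneous polynomials of degree $N$, with the norm
\[
\|Q\|^2=M_N\int_{\partial\mathbb B}|Q|^2\dd\sigma,\qquad M_N=\binom{N+d}{d}.
\]
The monomials $(N!/\alpha!)^{1/2}\zeta^\alpha$ form an orthonormal basis, and the reproducing kernel is $K_N(\zeta,\eta)=(\zeta\cdot\bar\eta)^N$. Two of these monomials will play a special role:
\[
Q_0=\zeta_0^N,\qquad Q_1=\sqrt N\,\zeta_0^{N-1}\zeta_1 .
\]

Let $\pi_f=\langle\cdot,f\rangle f$. Every positive operator on $\Pp^d_N$ can be written as $\rho=\sum_i\pi_{f_i}$, and its \emph{Husimi function} is
\[
U_\rho(\zeta)=\langle\rho K_N(\cdot,\zeta),K_N(\cdot,\zeta)\rangle=\sum_i|f_i(\zeta)|^2,\qquad\zeta\in\partial\mathbb B.
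\]
We call $\rho$ a \emph{state} if $\Tr\rho=1$, and we identify a polynomial $Q$ of norm one with the state $\pi_Q$. The states given by the kernels $K_N(\cdot,\eta)$, $\eta\in\partial\mathbb B$, are called \emph{coherent}.

\begin{defi}
Let $\rho$ be a state, $\Omega\subset\partial\mathbb B$ a measurable set and $\Phi:[0,1]\to\mathbb R$ a continuous convex function. The \emph{concentration} and the \emph{generalized Wehrl entropy} of $\rho$ are
\[
C_{N,\Omega}(\rho)=M_N\int_\Omega U_\rho\dd\sigma,\qquad
S_{N,\Phi}(\rho)=-M_N\int_{\partial\mathbb B}\Phi(U_\rho)\dd\sigma .
\]
\end{defi}

If $\sigma(\Omega)=\omega$, we denote by $\Omega^*=\{|\zeta'|^2<\omega^{1/d}\}$ the cap of the same measure.

\begin{thm}[\cite{LS16}]\label{thm:LS}
For all $\rho$, $\Omega$ and $\Phi$ as above,
\[
C_{N,\Omega}(\rho)\le C_{N,\Omega^*}(Q_0),\qquad S_{N,\Phi}(\rho)\ge S_{N,\Phi}(Q_0).
\]
\end{thm}

For $d=1$ this goes back to \cite{LS14}. In that case the optimizers were characterized in \cite{Fra23,KNOT25}, and stability was proved in \cite{GFOC25}, following the results of \cite{GGRT24,FNT25} in the Bargmann--Fock space.

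For $d\ge2$, Nicola, Riccardi and Tilli \cite{NRT26a,NRT26b} proved stability of the entropy, with a constant depending on $N$, $d$ and $\Phi$, provided that $\Phi$ is affine on no interval $(1-\varepsilon,1)$. Garc\'ia-Ferrero and Ortega-Cerd\`a \cite{GFOC26} obtained constants independent of $N$ in both inequalities. They require $\sigma(\Omega)<\tilde\omega(d)$ for the concentration, and $N\ge N_\Phi$ for the entropy. Both restrictions come from the use of the isoperimetric inequality in $\C\Pp^d$, where large balls are not minimizers. To our knowledge, even the uniqueness of the optimizers was open for large sets.

We remove all these restrictions, and we find the correct size of the constants.

\subsection{Main results}
We measure the distance from a state to the coherent ones by $1-T(\rho)$, where
\[
T(\rho)=\max_{\partial\mathbb B}U_\rho\le1 .
\]
This controls the distances used in \cite{GFOC26}. Indeed, for a polynomial of norm one we have $\min_\eta\|Q-K_N(\cdot,\eta)\|^2=2(1-\sqrt{T(Q)})\le2(1-T(Q))$. For a state, the squared trace-norm distance to the coherent states is at most $4(1-T(\rho))$. For sets we use the Fraenkel asymmetry
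\[
\mathcal A_\sigma(\Omega)=\inf_{g\in U(d+1)}\frac{\sigma(\Omega\triangle g\Omega^*)}{\sigma(\Omega)} .
\]
Finally, for $0<\omega<1$ let
\[
W_N(\omega)=\begin{cases}
M_N\,\omega\,(1-\omega^{1/d})^N&\text{if $N\ge3$ or $d=1$,}\\[2pt]
M_2\,\omega\,(1-\omega^{1/d})^2\big/\log\frac{e}{1-\omega}&\text{if $N=2$ and $d\ge2$.}
\end{cases}
\]

\begin{thm}\label{thm:conc}
There are absolute constants $c,C>0$ with the following property. Let $d\ge1$ and $N\ge2$, let $\rho$ be a state on $\Pp^d_N$, and let $\Omega$ have measure $\omega\in(0,1)$. Then
\begin{align}
C_{N,\Omega^*}(Q_0)-C_{N,\Omega}(\rho)&\ge c\,W_N(\omega)\big(1-T(\rho)\big),\label{eq:main}\\
\mathcal A_\sigma(\Omega)^2&\le\frac{C}{\alpha_N(\omega)}\left(1-\frac{C_{N,\Omega}(\rho)}{C_{N,\Omega^*}(Q_0)}\right),\label{eq:set}
\end{align}
where
\[
\alpha_N(\omega)=\frac{N\omega^{1/d}}{d(1-\omega^{1/d})}\left(\frac{W_N(\omega)}{C_{N,\Omega^*}(Q_0)}\right)^2 .
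\]
The coefficient in \eqref{eq:main} is optimal: for all $d$, $N$ and $\omega$ there is a set of measure $\omega$ on which $Q_1$ satisfies the reverse inequality with $C$ in place of $c$.
\end{thm}

In particular, for every $\omega\in(0,1)$ the only optimizers are the coherent states, together with caps.

\begin{thm}\label{thm:Wehrl}
There is an absolute constant $c>0$ such that for all $d\ge1$ and $N\ge2$, every continuous convex $\Phi$ and every state $\rho$ on $\Pp^d_N$,
\begin{equation}\label{eq:Wehrl}
S_{N,\Phi}(\rho)-S_{N,\Phi}(Q_0)\ge c\,\Gamma_{N,\Phi}\big(1-T(\rho)\big),\qquad
\Gamma_{N,\Phi}=S_{N,\Phi}(Q_1)-S_{N,\Phi}(Q_0).
\end{equation}
If $\Phi$ is not affine, then $\inf_{N\ge2}\Gamma_{N,\Phi}>0$ for each $d$.
\end{thm}

\begin{rmk}
Since $T(Q_1)=(1-1/N)^{N-1}\le1/2$, the best coefficient in \eqref{eq:Wehrl} lies between $c\,\Gamma_{N,\Phi}$ and $2\,\Gamma_{N,\Phi}$. For $\Phi(t)=t\log t$ we have $\Gamma_{N,\Phi}\ge1-\log2$ for all $N$ and $d$; see Section~\ref{sec:classical}.
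\end{rmk}

\begin{rmk}
Estimate \eqref{eq:main} is new even for $d=1$. Put $\lambda=C_{N,\Omega^*}(Q_0)$ and $R=N\omega^{1/d}/(d(1-\omega^{1/d}))$. In place of $W_N$, the results of \cite{GFOC25,GFOC26} have a coefficient of order at most $\lambda(1-\lambda)$, with constants depending on $d$. For $N\ge3$, \eqref{eq:binom} below gives $W_N\ge(R-1)(1-\lambda)$, and $R$ is unbounded. On the other hand, we do not claim that the coefficient $\alpha_N$ in \eqref{eq:set} is optimal.
\end{rmk}

\subsection{Irreducible representations of \texorpdfstring{$SU(d+1)$}{SU(d+1)}}
The spaces $\Pp^d_N$ realize the symmetric irreducible representations of $SU(d+1)$, and $Q_0$ is a highest weight vector. Theorem~\ref{thm:Wehrl} therefore settles the equality cases and the stability of the Lieb--Solovej inequality for these representations. (For $N=1$ all pure states are coherent; mixed states are treated in Section~\ref{sec:classical}.) For arbitrary compact semisimple groups, Zhang \cite{Zha26} has recently proved the inequality, with its equality cases, for $t\log t$ and for powers. We do not treat non-symmetric representations.

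\subsection{Organization of the article}
Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:level} we replace the sharp isoperimetric inequality by a differential inequality that relates the degrees $n$ and $n-1$. It combines two known ideas: integrating $\Delta\log U_\rho$ over super-level sets, as in \cite{NT22,KNOT25}, and induction through reduced density matrices, which \cite{LS16} carries out at the level of operators. It gives a short proof of Theorem~\ref{thm:LS}, and it carries lower bounds from one degree to all higher ones. The rest of Section~\ref{sec:level} provides three such lower bounds. In Section~\ref{sec:proofs} we split a state into pieces to which they apply, and we prove the main results. Section~\ref{sec:further} deals with the Bargmann--Fock space and with special cases.

\section{Notation and preliminaries}\label{sec:notation}

The letters $c,C$ denote positive absolute constants, which may change from line to line. When convenient, we view Husimi functions as functions on $\C\Pp^d$, with the metric inherited from the unit sphere. Boundary integrals are normalized in the same way as $\sigma$. We put $o=(1,0,\dots,0)$, $y=|\zeta'|^2$ and $\theta=\zeta'/|\zeta'|$. Under $\sigma$, the variables $y$ and $\theta$ are independent, $\theta$ is uniform, and $\sigma\{y<x\}=x^d$.

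\subsection{Reduced operators}
Let $\rho=\sum_i\pi_{f_i}$ be a positive operator on $\Pp^d_n$. We write
\[
m(\rho)=\Tr\rho-\|\rho\|
\]
for the sum of all its eigenvalues except the largest. For $n\ge1$ we define operators on $\Pp^d_{n-1}$ by
\[
\D_0\rho=\sum_i\pi_{\partial_0f_i/n},\qquad
\D_1\rho=\sum_i\sum_{j=1}^d\pi_{\partial_jf_i/n},\qquad \D=\D_0+\D_1 .
\]
The maps $\D_0$ and $\D_1$ are linear and positive, and they commute. The map $\D$ is the partial trace over one factor of the symmetric tensor power, and it commutes with rotations. For $l\le n$ we set $\rho^{(l)}=\D^{n-l}\rho$.

Let $p_k(\rho)$ be the trace of the compression of $\rho$ to the span of the monomials of degree $k$ in $\zeta'$. Thus $p_0(\rho)=U_\rho(o)$. From $\|\zeta^\alpha\|^2=\alpha!/n!$ we get
\begin{equation}\label{eq:urn}
p_k(\D_0\rho)=\frac{n-k}{n}\,p_k(\rho),\qquad p_{k-1}(\D_1\rho)=\frac kn\,p_k(\rho).
\end{equation}
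These are the transition rules of an urn with $n$ balls, $k$ of them red: $\D_1$ corresponds to drawing a red ball, and $\D_0$ to drawing any other.

\begin{lemma}\label{lem:T}
If $\rho$ is a state on $\Pp^d_n$, then $1-T(\D\rho)\ge\frac{n-1}{n}(1-T(\rho))$. Consequently $m(\rho^{(1)})\ge(1-T(\rho))/n$.
\end{lemma}

\begin{proof}
Rotate so that $U_{\D\rho}$ is maximal at $o$. By \eqref{eq:urn},
\[
1-T(\D\rho)=1-p_0(\rho)-\tfrac1np_1(\rho)\ge\tfrac{n-1}{n}\big(1-p_0(\rho)\big)\ge\tfrac{n-1}n\big(1-T(\rho)\big).
\]
Now iterate, and note that $m=1-T$ for states of degree one.
\end{proof}

\subsection{The deficit}
From now on the measure of a set is written $\omega=x^d$. For a positive operator $\rho$ on $\Pp^d_n$, let
\[
\tau_\rho(x)=M_n\min\Big\{\int_EU_\rho\dd\sigma:\ \sigma(E)=1-x^d\Big\}.
\]
This quantity is rotation invariant, homogeneous and superadditive in $\rho$. We also put
\[
B_{n,j}(x)=\binom{n+d}{j}x^j(1-x)^{n+d-j},\qquad \tau_n=\sum_{j<d}B_{n,j},\qquad\lambda_n=1-\tau_n,
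\]
\[
b_n=B_{n,d}=M_nx^d(1-x)^n,\qquad R_n=\frac{nx}{d(1-x)} .
\]
Differentiation shows that $\tau_n(x)=M_n\int_x^1(1-y)^n\dd(y^d)$, which is $\tau_\rho(x)$ for a coherent state. We define the \emph{deficit}
\[
\delta_\rho=\tau_\rho-(\Tr\rho)\,\tau_n .
\]
For a state, $\delta_\rho(x)=\lambda_n(x)-\max_{\sigma(\Omega)=x^d}C_{n,\Omega}(\rho)$. Since $B_{n,j-1}\le B_{n,j}/R_n$ for $1\le j\le d$, we have
\begin{equation}\label{eq:binom}
\tau_n\le\frac{b_n}{R_n-1}\quad\text{if }R_n>1,\qquad\text{and also}\qquad b_nR_n=\frac{d+1}{d}B_{n,d+1}.
\end{equation}
For $n\ge1$, the function $\Lambda(\omega)=\lambda_n(\omega^{1/d})$ satisfies
\begin{equation}\label{eq:Lambda}
\Lambda'=b_n/\omega,\qquad\Lambda''=-b_nR_n/\omega^2,\qquad|\Lambda''|\text{ is non-increasing}.
\end{equation}

\section{Estimates on the super-level sets}\label{sec:level}

When $\rho$ is fixed, we write $U=U_\rho$ and $\mu(t)=\sigma\{U>t\}$.

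\subsection{Lowering the degree}
Let $\rho=\sum\pi_{f_i}\ne0$ have degree $n\ge1$, and put $F=(f_i)$. On $\C^{d+1}$, the function $|F|^2$ is homogeneous of degree $2n$, its Laplacian is $4\sum_j|\partial_jF|^2$, and its logarithm is subharmonic. In polar coordinates these facts read
\begin{equation}\label{eq:Lap}
U_{\D\rho}=\frac{n+d}{n}\,U+\frac{\Delta U}{4n^2},\qquad\Delta\log U\ge-4nd\quad\text{on }\{U>0\}.
\end{equation}
Hence, for every regular value $t>0$ of $U$,
\begin{equation}\label{eq:flux}
-\int_{\{U>t\}}\Delta U\dd\sigma=\int_{\{U=t\}}|\nabla U|=-t\int_{\{U>t\}}\Delta\log U\dd\sigma\le4nd\,t\,\mu(t).
\end{equation}

\begin{prop}\label{prop:step}
Let $n\ge1$ and $\mathcal I_n\psi(x)=(n+d)\int_x^1(x/r)^{n+d}\psi(r)\frac{\mathrm dr}{r}$. Then
\[
\tau_\rho\ge\mathcal I_n\tau_{\D\rho}
\]
for every positive operator $\rho$ on $\Pp^d_n$. Moreover, $\mathcal I_nB_{n-1,j}=B_{n,j}$ for $0\le j<n+d$.
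\end{prop}

\begin{proof}
Let $L_n\phi=\phi-\frac{x}{n+d}\phi'$. Since $(x^{-n-d}\phi)'=-(n+d)x^{-n-d-1}L_n\phi$, we have $\phi=\mathcal I_nL_n\phi$ whenever $\phi(1)=0$. A direct computation gives $L_nB_{n,j}=B_{n-1,j}$, which proves the second claim. For the first one it suffices to show that
\begin{equation}\label{eq:ode}
\tau_{\D\rho}\le L_n\tau_\rho .
\end{equation}
If $U$ is constant, then $\tau_{\D\rho}=\tau_\rho$, and \eqref{eq:ode} holds because $\tau_\rho$ is non-increasing. Otherwise $U$ is a non-constant real-analytic function, so its level sets are null. Then $\mu$ is a decreasing homeomorphism from $[\min U,\max U]$ onto $[0,1]$. Also $\tau_\rho$ is $C^1$ on $(0,1)$, with $\tau_\rho'(x)=-dM_nx^{d-1}t$ when $\mu(t)=x^d$.

Let $t$ be a regular value. By \eqref{eq:Lap}, \eqref{eq:flux} and $M_{n-1}=\frac{n}{n+d}M_n$,
\[
M_{n-1}\int_{\{U>t\}}U_{\D\rho}\dd\sigma\ge M_n\int_{\{U>t\}}U\dd\sigma-\frac{d}{n+d}M_n\,t\,x^d .
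\]
The left side is at most $\Tr\rho-\tau_{\D\rho}(x)$, and the right side equals $\Tr\rho-L_n\tau_\rho(x)$. This proves \eqref{eq:ode} for a dense set of $x$, hence for all $x$ by continuity.
\end{proof}

\begin{cor}\label{cor:lift}
Let $\rho$ be a positive operator on $\Pp^d_n$.
\begin{enumerate}
\item[(a)] $\delta_\rho\ge0$. Hence $\delta_\rho\ge\sum_j\delta_{\rho_j}$ whenever $\rho\ge\sum_j\rho_j$ with $\rho_j\ge0$.
\item[(b)] Let $1\le l\le n$ and $a_1,a_2,a_3\in\mathbb R$. If $\delta_{\rho^{(l)}}\ge a_1b_l-a_2b_lR_l-a_3\tau_l$ on $(0,1)$, then $\delta_\rho\ge a_1b_n-a_2b_nR_n-a_3\tau_n$ on $(0,1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{prop:step} gives $\delta_\rho\ge\mathcal I_n\delta_{\D\rho}$, and $\delta$ vanishes in degree zero. This proves (a). For (b), use in addition the identity in \eqref{eq:binom}.
\end{proof}

Part (a) is the concentration inequality of Theorem~\ref{thm:LS}.

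\subsection{Sets of moderate measure}
We use the entropy--energy inequality \cite[Theorem~6.8.1]{BGL14}. On a compact manifold of dimension $k$ with $\mathrm{Ric}\ge\varrho>0$ and normalized volume, it states that
\[
\int\phi^2\log\phi^2\le\frac k2\log\Big(1+\frac4{k\varrho}\int|\nabla\phi|^2\Big)\qquad\text{if }\int\phi^2=1 .
\]
On $\C\Pp^d$ we have $k=2d$ and $\varrho=2d+2$. By Jensen's inequality the left side is at least $-\log\sigma\{\phi\ne0\}$. So every Lipschitz function $\phi$ with $\sigma\{\phi\neq0\}\le r^d$ satisfies
\begin{equation}\label{eq:FK}
\int|\nabla\phi|^2\dd\sigma\ge d(d+1)\frac{1-r}{r}\int\phi^2\dd\sigma .
\end{equation}
The next proof averages over a random vector in the range of $\rho$, a device familiar from the study of subentropy \cite{JRW94}.

\begin{prop}\label{prop:bulk}
For each $R_0\ge1$ there is $c_{R_0}>0$, depending only on $R_0$, such that every positive operator $\rho$ on $\Pp^d_n$, $n\ge1$, satisfies
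\[
\delta_\rho\ge c_{R_0}\,m(\rho)\,b_n\,(1-R_n/R_0).
\]
\end{prop}

\begin{proof}
Let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $\rho$. Then $\rho\ge\sum_is_{2i}P_i$ for some projections $P_i$ of rank two, and $\sum_is_{2i}\ge m(\rho)/2$. By Corollary~\ref{cor:lift}(a), it suffices to prove $\delta_P(x)\ge c_{R_0}b_n(x)$ for a projection $P$ of rank two and for $x$ with $R_n(x)\le R_0$.

We drop the index $n$. Let $U=U_P$, and let $\Omega$ maximize $\int_\Omega U$ among sets of measure $\omega=x^d$. Then $M\int_\Omega U\dd\sigma=2\lambda-\delta_P$. By Corollary~\ref{cor:lift}(a) and \eqref{eq:Lambda}, every $g$ of norm one and every set $A$ satisfy
\begin{equation}\label{eq:tangent}
M\int_A|g|^2\dd\sigma\le\lambda+b\,\Big(\frac{\sigma(A)}{\omega}-1\Big).
\end{equation}
Put $t=4(1-x)^n$, so that $Mt\omega=4b$, and put $\kappa=1/(2+2R_0)$. The bound $R\le R_0$ gives $1\le d(1+R_0)(1-x)$, that is, $\kappa\le d(1-x)/2$.

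\emph{Case 1: $\mu(t)>(1+\kappa)\omega$.} Add to $\Omega$ a disjoint set of measure $\kappa\omega$ on which $U>t$. Apply \eqref{eq:tangent} on the union to an orthonormal basis of the range of $P$. This gives $2\lambda-\delta_P+4\kappa b\le2\lambda+2\kappa b$, so $\delta_P\ge2\kappa b$.

\emph{Case 2: $\mu(t)\le(1+\kappa)\omega$.} Then $\mu(t)\le r^d$ with $r=x(1+\frac{1-x}2)$, and $\frac{1-r}{r}\ge\frac{1-x}{2x}$. Let $h=24R_0$ and $\phi=\min\{\log_+(U/t),h\}$. By \eqref{eq:FK}, the coarea formula and \eqref{eq:flux},
\[
d(d+1)\frac{1-x}{2x}\,h^2\mu(e^ht)\le\int|\nabla\phi|^2\dd\sigma\le4nd\,h\,\mu(t)\le6nd\,h\,\omega .
\]
Thus $\mu(e^ht)\le12R\omega/h\le\omega/2$. We may therefore choose $A\subset\Omega$ with $\sigma(A)=\omega/2$ and $U\le e^ht$ on $A$. In particular $M\int_AU\dd\sigma\le2e^hb$.

Let $g$ be a uniformly distributed unit vector in the range of $P$. At each point where $U>0$, the ratio $|g|^2/U$ is uniformly distributed on $[0,1]$. For $0<\eta<1$, let $\Omega_g=\Omega\setminus(A\cap\{|g|^2<\eta U\})$. Then
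\[
\E\,\sigma(\Omega_g)=\omega\Big(1-\frac\eta2\Big),\qquad
\E\,M\!\int_{\Omega_g}|g|^2\dd\sigma=\lambda-\frac{\delta_P}2-\frac{\eta^2}2M\!\int_AU\dd\sigma .
\]
Averaging \eqref{eq:tangent} gives $\delta_P\ge(\eta-2e^h\eta^2)b$. The choice $\eta=e^{-h}/4$ yields $\delta_P\ge e^{-h}b/8$.
\end{proof}

\subsection{Restriction to lines}
The following one-dimensional fact is the rank-two case of a theorem of Abreu \cite{Abr26}, whose Fock space counterpart rests on \cite{DTG16}. We include a short proof along the same lines.

\begin{lemma}\label{lem:KyFan}
Let $d=1$ and let $P$ be a projection of rank two on $\Pp^1_n$. Then
\[
\tau_P(r)\ge2B_{n,0}(r)+B_{n,1}(r)=(n+1)\int_r^1\big[(1-y)^n+ny(1-y)^{n-1}\big]\dd y .
\]
\end{lemma}

\begin{proof}
Fix $\Omega$ of measure $r$, and define $A_n$ by $\Tr(\rho A_n)=(n+1)\int_\Omega U_\rho\dd\sigma$. Then $0\le A_n\le I$ and $\Tr A_n=(n+1)r$. Let $k_n(p)$ be the sum of the $p$ largest eigenvalues of $A_n$.

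Let $\sum_{i\le p}\pi_{f_i}$ be a projection of rank $p$ on $\Pp^1_{n-1}$. The operator $G=\sum_{i\le p}(\pi_{\zeta_0f_i}+\pi_{\zeta_1f_i})$ has the same Husimi function, so its trace is $p+p/n$. For $p=n$ we have $U_G\equiv1$, that is, $G=I$; hence $G\le I$ in general. It follows that
\[
k_{n-1}(p)\le\frac{n-p}{n+1}\,k_n(p)+\frac{p}{n+1}\,k_n(p+1),\qquad0\le p\le n .
\]
Let $k^*_n(p)=\E\min\{p,X\}$, where $X$ is binomial with parameters $n+1$ and $r$. Deleting one trial at random shows that $k_n^*$ satisfies the same relation with equality. Hence $\varepsilon_n=\max_p(k_n(p)-k^*_n(p))\ge0$ is such that $\varepsilon_n/(n+1)$ is non-decreasing. But $k_n(p)\le\min\{p,\E X\}$, so $\varepsilon_n\le\sqrt{n+1}$. Therefore $\varepsilon_n=0$ for all $n$, and $2-k_n(2)\ge2B_{n,0}+B_{n,1}$.
\end{proof}

Put $e_0=\zeta_0^n$ and $e_j=\sqrt n\,\zeta_0^{n-1}\zeta_j$ for $1\le j\le d$. Let $J(\rho)$ be the compression of $\rho$ to the span of $e_0,\dots,e_d$.

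\begin{prop}\label{prop:lines}
Let $\rho$ be a positive operator on $\Pp^d_n$, $n\ge1$. Suppose that $J(\rho)\ge a\pi_{e_0}+A$, where $A\ge0$ and $\Tr A\le a$. Put $\beta=\frac12\sum_{j\ge1}\langle Ae_j,e_j\rangle$. Then $m(\rho)\ge\beta$. If $n\ge3$, then also $\tau_\rho\ge\beta b_n/8$.
\end{prop}

\begin{proof}
We may assume $\beta>0$. Let $A'$ be one half of the compression of $A$ to the span of $e_1,\dots,e_d$, so that $\Tr A'=\beta$. The inequality $|u+v|^2\ge\frac12|u|^2-|v|^2$ gives $A\ge A'-\langle Ae_0,e_0\rangle\pi_{e_0}$. Hence $J(\rho)\ge\beta\pi_{e_0}+A'$, and $m(\rho)\ge\beta$ by the min-max principle. If $d=1$, then $\rho\ge\beta P$ for a projection $P$ of rank two, and Lemma~\ref{lem:KyFan} gives $\tau_\rho\ge\beta b_n$. Assume now that $d\ge2$ and $n\ge3$.

\emph{Step 1: Comparison with a model.} For a unit vector $\theta\in\C^d$, consider the projective line $\ell_\theta$ formed by the points $(z_0,z_1\theta)$. Restricting the $f_i$ to it gives a positive operator $\rho_\theta$ on $\Pp^1_n$. The compression of $\rho_\theta$ to the first two monomials is that of $\rho$ to the span of $e_0$ and $e_\theta=\sum_j\bar\theta_je_j$. So the second eigenvalue of $\rho_\theta$ is at least $s(\theta)=\langle A'e_\theta,e_\theta\rangle$.

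Let $U^*_\theta$ be the decreasing rearrangement of $U|_{\ell_\theta}$ with respect to normalized area, and let $V(y,\theta)=s(\theta)\,ny(1-y)^{n-1}$. By Lemma~\ref{lem:KyFan}, $\int_r^1U^*_\theta\dd y\ge\int_r^1V\dd y$ for all $r$. Since $y^{d-1}$ is increasing, the same inequalities hold with $\mathrm d(y^d)$ in place of $\mathrm dy$. Given $t>0$, we choose for $r$ the point where $U^*_\theta$ crosses the level $t$, and obtain
\[
\int_0^1\min\{U^*_\theta,t\}\dd(y^d)=t\,r^d+\int_r^1U^*_\theta\dd(y^d)\ge\int_0^1\min\{V,t\}\dd(y^d).
\]
The measure $\sigma$ is the average over $\theta$ of the normalized area of $\ell_\theta$ weighted by $d\cdot y^{d-1}$, and $y$ is uniformly distributed for the area. The rearrangement inequality now gives $\int\min\{U,t\}\dd\sigma\ge\int\min\{V,t\}\dd\sigma$. Therefore
\begin{equation}\label{eq:model}
\frac{\tau_\rho(x)}{M_n}\ge\int\min\{V,t\}\dd\sigma-t\omega=\int_{\{y>x\}}\min\{V,t\}\dd\sigma-\int_{\{y<x\}}(t-V)_+\dd\sigma .
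\end{equation}

\emph{Step 2: The model.} The right side of \eqref{eq:model} is concave in $A'$ and invariant under rotations of $\theta$. We may thus take $A'=\beta\pi_{e_1}$. Then $V=v(y)w$, where $v(y)=\beta\frac ndy(1-y)^{n-1}$, and $w=d|\theta_1|^2$ has density at most $1$. Choose $t=v(x)/4$.

For $y>x$ we have $v(y)\ge v(x)\big(\frac{1-y}{1-x}\big)^{n-1}$. Also $\E\min\{w,\frac14\}\ge\frac7{32}$. So the integral over $\{y>x\}$ in \eqref{eq:model} is at least
\[
\frac7{32}\,v(x)\,d\,x^{d-1}\,\frac{1-x}{n}=\frac7{32}\,\frac{v(x)\omega}{R_n}.
\]
The integral over $\{y<x\}$ is at most
\[
\frac{t^2}2\int_0^x\frac{\mathrm d(y^d)}{v(y)}\le\frac{t^2}{2}\,\frac{d^2x^{d-2}(1-x)^{2-n}}{\beta\, n(n-2)}=\frac{n}{32(n-2)}\,\frac{v(x)\omega}{R_n}\le\frac3{32}\,\frac{v(x)\omega}{R_n}.
\]
Since $M_nv(x)\omega/R_n=\beta b_n$, the proof is complete.
\end{proof}

\subsection{Low degrees}
In this subsection $\rho$ is a state and $m_1=m(\rho^{(1)})$.

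\begin{lemma}\label{lem:one}
If $\rho$ has degree $n\ge1$, then $\delta_\rho\ge\frac12b_n\min\big\{m_1,\frac1{4(1+R_n)}\big\}$. If $d=1$, then $\delta_\rho\ge m_1b_n$.
\end{lemma}

\begin{proof}
For $d=1$ we have $U_{\rho^{(1)}}=(1-m_1)(1-y)+m_1y$ after a rotation. Thus $\delta_{\rho^{(1)}}=m_1b_1$, and Corollary~\ref{cor:lift}(b) gives the second claim.

In general, let $0<\kappa\le\min\{m_1,\frac14\}$ and $a=1-\kappa$. The spectrum of $\rho^{(1)}$ is majorized by $(a,\kappa,0,\dots,0)$. So $\rho^{(1)}$ is an average of rotations of the state $\gamma$ with $U_\gamma=a|\zeta_0|^2+\kappa|\zeta_1|^2$, and $\delta_{\rho^{(1)}}\ge\delta_\gamma$. For continuous $\varphi$ we have
\[
(a-\kappa)\int\varphi(U_\gamma)\dd\sigma=a\int\varphi(a|\zeta_0|^2)\dd\sigma-\kappa\int\varphi(\kappa|\zeta_0|^2)\dd\sigma ,
\]
since both sides equal $(a^{k+1}-\kappa^{k+1})/M_k$ when $\varphi(u)=u^k$. Take $\varphi(u)=(u-t)_+$ with $t=a(1-x)$. For $\sigma(\Omega)=x^d$ we get
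\[
C_{1,\Omega}(\gamma)\le(d+1)\Big(\int\varphi(U_\gamma)\dd\sigma+tx^d\Big)\le\frac{a^2}{a-\kappa}\,x^{d+1}+ab_1 .
\]
Here $a^2/(a-\kappa)\le1+2\kappa^2$. Moreover $\lambda_1=x^{d+1}+b_1$ and $x^{d+1}\le b_1R_1$. Hence $\delta_\gamma\ge\kappa b_1-2\kappa^2b_1R_1$ on $(0,1)$. By Corollary~\ref{cor:lift}(b), $\delta_\rho\ge\kappa b_n(1-2\kappa R_n)$. For a given $x$ we take $\kappa=\min\{m_1,\frac1{4(1+R_n)}\}$.
\end{proof}

Let $\varphi_3(t)=\sqrt t$ and $\varphi_2(t)=t\log(e+1/t)$. Both functions are concave and increasing. We shall use the Carbery--Wright inequality \cite{CW01}: a nonzero real polynomial $p$ of degree at most $12$, in any number of Gaussian variables, satisfies $\Prob(|p|\le\eta\,\E|p|)\le C\eta^{1/12}$ for all $\eta>0$.

\begin{lemma}\label{lem:small}
If $\rho$ has degree $n\in\{2,3\}$, then $\sigma\{M_nU_\rho<m_1t\}\le C\varphi_n(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
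Assume $m_1>0$, and write $U_\rho=|F|^2$, where $F=(f_i)$ takes values in a Euclidean space $H$.

\emph{Step 1: Binary forms.} Let $B$ be an $H$-valued form of degree $n$ on $\C^2$. Let $\kappa(B)$ be the maximum of $|\nabla g(w)|$ over all $g=\langle B,v\rangle$ with $|v|\le1$ and all unit vectors $w$ with $g(w)=0$. We claim that $B$ lies within distance $C\kappa(B)$ of the cone of forms $v\ell^n$, with $v\in H$ and $\ell$ linear.

Consider first a scalar form $g=a\ell_1\cdots\ell_n$ with $|\ell_i|=1$, and let $r=\max_{i,j}|\det(\ell_i,\ell_j)|\le1$ be the chordal diameter of its set of zeros. One zero is at distance at least $r/2$ from the others, so $\kappa(g)\ge|a|r^2/4$. After adjusting the phases, $|\ell_i-\ell_1|\le2r$ for all $i$. If $\ell$ is the mean of the $\ell_i$, the first-order terms cancel and $\|g-a\ell^n\|\le C|a|r^2$. This proves the claim for scalar forms.

In general, take a singular value decomposition $B=\sum_{i=0}^nv_ig_i$ with $\|g_0\|\ge\|g_1\|\ge\cdots$, and suppose $g_1\neq0$. Every element of norm $\|g_1\|$ in the span of $g_0$ and $g_1$ is of the form $\langle B,v\rangle$ with $|v|\le1$. No two-dimensional space consists of $n$-th powers only. By compactness, one of these elements is at distance at least $c\|g_1\|$ from all $n$-th powers. Hence $\|g_1\|\le C\kappa(B)$, and the claim follows from the scalar case applied to $g_0$.

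\emph{Step 2: Random planes.} View $F$ as a tensor in $H\otimes(\C^{d+1})^{\otimes n}$, symmetric in the last $n$ factors; this preserves the norm. Let
\[
\Xi(F)=(I-\Sigma)(F\otimes F),
\]
where $\Sigma$ exchanges the first factors $\C^{d+1}$ of the two copies. Then
\[
\|\Xi(F)\|^2=2\big(1-\Tr[(\rho^{(1)})^2]\big)\ge2m_1 .
\]
The same definition applies to binary forms, and $\Xi(v\ell^n)=0$. So Step 1 gives $\|\Xi(B)\|\le C\|B\|\,\kappa(B)$.

Let $G$ be a $(d+1)\times2$ matrix of independent standard complex Gaussians. Then $\Xi(F\circ G)=(G^{\mathsf T})^{\otimes2n}\,\Xi(F)$. By Wick's formula,
\[
\E\,(\bar GG^{\mathsf T})^{\otimes k}=\sum_{\pi\in S_k}2^{\operatorname{cycles}(\pi)}\pi .
\]
On the isotypic component of a Young diagram, this element acts as the scalar $\prod(2+j-i)$, the product being over the boxes $(i,j)$ \cite{Juc74}. The scalar is at least $1$ if the diagram has at most two rows. By Young's rule $F\otimes F$ has components of this kind only, and so does $\Xi(F)$. Therefore
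\[
\E\|\Xi(F\circ G)\|^2\ge2m_1,\qquad\E\|F\circ G\|^2=(n+1)!\le24 .
\]
The first of these random variables is a polynomial of degree at most $12$. By the Markov and Carbery--Wright inequalities, for $u\ge1$,
\[
\Prob\Big(\kappa(F\circ G)^2<\frac{m_1}u\Big)\le\Prob\big(\|F\circ G\|^2>\sqrt u\big)+\Prob\Big(\|\Xi(F\circ G)\|^2<\frac{Cm_1}{\sqrt u}\Big)\le Cu^{-1/24}.
\]
Take independent copies $G_1,\dots,G_{25}$ and put $\kappa_*=\max_i\kappa(F\circ G_i)$. Then $\E\,\kappa_*^{-2}\le C/m_1$.

\emph{Step 3: Conclusion.} Let $\xi_1,\dots,\xi_{25}$ be uniform in the unit ball of $\C^2$, independent of each other and of the $G_i$. Let $Y=\sum G_i\xi_i$. Given the $\xi_i$, the vector $Y$ is a standard complex Gaussian vector $Z$ multiplied by a number at most $5$. Hence
\[
\Prob(|F(Z)|^2<t)\le\Prob(|F(Y)|^2<5^6t).
\]
Condition on all the $G_i$, choose an index $i$ at which $\kappa_*$ is attained, and condition also on the $\xi_j$ with $j\neq i$. For suitable unitary coordinates $(z_1,z_2)$ of $\xi_i$, we have $|F(Y)|\ge|g(z_1,z_2)|$ for a scalar polynomial $g$ of degree $n$. Its top homogeneous part vanishes at $(1,0)$, with gradient of length $\kappa_*$ there. Thus $g$ has degree at most $n-1$ in $z_1$, and the coefficient of $z_1^{n-1}$ is $az_2+a'$ with $|a|=\kappa_*$.

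If $|g|^2<t$, then $z_1$ is within distance $(t/|az_2+a'|^2)^{1/(2n-2)}$ of one of the $n-1$ roots. So the conditional probability of $\{|g|^2<t\}$ is at most
\[
C\int_{|z_2|\le1}\min\Big\{1,\Big(\frac{t}{|az_2+a'|^2}\Big)^{\frac1{n-1}}\Big\}\dd A(z_2)\le C\varphi_n(t/\kappa_*^2).
\]
Jensen's inequality and Step 2 give $\Prob(|F(Z)|^2<m_1t)\le C\varphi_n(t)$. Finally, $|F(Z)|^2=|Z|^{2n}U_\rho(Z/|Z|)$, the two factors are independent, and $|Z|^{2n}\le(2d+2)^n\le CM_n$ with probability at least $\frac12$.
\end{proof}

\begin{prop}\label{prop:low}
Every positive operator $\rho$ on $\Pp^d_N$, $N\ge2$, satisfies $\delta_\rho\ge c\,m(\rho^{(1)})\,W_N$.
\end{prop}

\begin{proof}
By homogeneity and Lemma~\ref{lem:one}, we may assume that $\rho$ is a state, $m_1>0$ and $d\ge2$. Put $p=1-\omega$, $L=b_N/W_N\ge1$ and $n=\min\{N,3\}$.

Apply Lemma~\ref{lem:small} to $\rho^{(n)}$, choosing $t$ so that the bound equals $p/2$. Then $\tau_{\rho^{(n)}}\ge m_1tp/2$. This is at least $c\,m_1p^3$ if $n=3$, and at least $c\,m_1p^2/\log(e/p)$ if $n=2$. With $u=d(1-x)$ we have $\omega\le e^{-u}$, so
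\[
b_n\le Cu^ne^{-u}\le C(1-e^{-u/n})^n\le Cp^n .
\]
Using Proposition~\ref{prop:step} when $N>3$, we obtain $\tau_\rho\ge c_1m_1b_N/L$ in all cases, with $c_1$ absolute.

If $R_N\ge1+2L/(c_1m_1)$, then \eqref{eq:binom} gives $\delta_\rho\ge c_1m_1b_N/(2L)$. Otherwise $1+R_N\le CL/m_1$, and Lemma~\ref{lem:one} gives $\delta_\rho\ge c\,m_1b_N/L$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Together with Lemma~\ref{lem:T}, Proposition~\ref{prop:low} already yields \eqref{eq:main} with $c/N$ in place of $c$. To remove the factor $N$, we split the state into pieces and lower the degree of each piece by a different amount.

\begin{proof}[Proof of Theorem~\ref{thm:conc}, estimate \eqref{eq:main}]
Let $\varepsilon=1-T(\rho)$. We must show that $\delta_\rho\ge c\,\varepsilon W_N$. By the preceding observation we may assume $N\ge5$, so that $W_N=b_N$.

\emph{Step 1: Reduction to $T(\rho)\ge\frac12$.} Let $n\le N$ be the largest integer with $T(\rho^{(n)})\ge\frac12$. If $n\le4$, then Lemma~\ref{lem:T} applied to $\rho^{(5)}$ gives $m(\rho^{(1)})\ge\frac1{10}$, and Proposition~\ref{prop:low} finishes the proof. If $5\le n<N$, then Lemma~\ref{lem:T} gives $1-T(\rho^{(n)})\ge\frac14$. By Corollary~\ref{cor:lift}(b), it is then enough to treat $\rho^{(n)}$. We may therefore assume that $T=T(\rho)=U_\rho(o)\ge\frac12$.

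\emph{Step 2: The pieces.} Since $U_\rho$ is maximal at $o$, we have $\langle\rho e_0,e_j\rangle=0$ for $1\le j\le d$. Let $f=\rho e_0/\sqrt T$. Then $\pi_f\le\rho$ by the Cauchy--Schwarz inequality, and $f-\sqrt T\zeta_0^N$ has order at least two in $\zeta'$. Consequently
\begin{equation}\label{eq:anchor}
J(\D_0^i\pi_f)=T\pi_{e_0}\quad(0\le i<N),\qquad p_1(\rho-\pi_f)=p_1(\rho).
\end{equation}
Now set $h=\lfloor N/2\rfloor$ and $n=N-h\ge3$. We write $\rho^{(n)}=\gamma+\sum_{j=0}^h\gamma_j$, where
\[
\gamma=\D_0^h\pi_f,\qquad\gamma_0=\D_0^h(\rho-\pi_f),\qquad\gamma_j=\binom hj\D_0^{h-j}\D_1^j\rho\quad(j\ge1).
\]
Let $a_j=\Tr\gamma_j$. Since $T\le\Tr\gamma\le1$, we have $\sum a_j\le\varepsilon\le T$. The operators $\rho_j=\gamma_j+(a_j/T)\gamma$ therefore satisfy
\begin{equation}\label{eq:pieces}
\sum_j\rho_j\le\rho^{(n)},\qquad\sum_j\Tr\rho_j\le3\varepsilon .
\end{equation}
Let $l_j=\lfloor n/(32(j+1))\rfloor$ if this number is at least $3$, and $l_j=1$ otherwise. In both cases $l_j\ge n/(96(j+1))$. By \eqref{eq:anchor} and $\D\ge\D_0$,
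\[
J\big(\rho_j^{(l_j)}\big)\ge a_j\pi_{e_0}+J\big(\gamma_j^{(l_j)}\big).
\]
So Proposition~\ref{prop:lines} applies to $\rho_j^{(l_j)}$, with $\beta_j=\frac12p_1\big(\gamma_j^{(l_j)}\big)$.

\emph{Step 3: $\sum_j\beta_j\ge c\,\varepsilon$.} Put $N$ balls, $k$ of them red, in random order, and let $j$ be the number of red balls among the first $h$. Let $q_k$ be the probability that exactly one of the last $l_j$ balls is red and, when $k\ge2$, that also $j\ge1$. By \eqref{eq:urn} and \eqref{eq:anchor},
\[
2\sum_j\beta_j\ge\sum_{k\ge1}p_k(\rho)\,q_k .
\]
Since $\sum_{k\ge1}p_k(\rho)=\varepsilon$, it suffices to show that $q_k\ge c$. Clearly $q_1=l_0/N\ge1/192$.

Let $k\ge2$ and $i=k-j$. Then $ij\le k^2/4$ and
\[
\E(ij)=k(k-1)\frac{hn}{N(N-1)}\ge\frac{k^2}8 .
\]
Hence $ij\ge k^2/16$ with probability at least $\frac13$. On this event $1\le i\le16j$ and $1\le j\le16i$. Given $j$, let $X$ be the number of red balls among the last $l=l_j$. Then
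\[
\Prob(X=1)\ge\E X-\E X(X-1)=\frac{il}{n}\Big(1-\frac{(i-1)(l-1)}{n-1}\Big).
\]
The last factor equals $1$ if $l=1$. If $l\ge3$ it is at least $\frac12$, because then $il/n\le\frac12$. Finally, $il/n\ge i/(96(j+1))\ge c$.

\emph{Step 4: Conclusion.} For every $R_0\ge1$ and every $j$ we have
\[
\delta_{\rho_j}\ge c_{R_0}\beta_jb_n(1-R_n/R_0),\qquad\delta_{\rho_j}\ge c\,\beta_jb_n-(\Tr\rho_j)\,\tau_n .
\]
If $l_j\ge3$, this follows from Propositions~\ref{prop:bulk} and~\ref{prop:lines} in degree $l_j$ and Corollary~\ref{cor:lift}(b). If $l_j=1$, then $m(\rho_j^{(1)})\ge\beta_j$, and Proposition~\ref{prop:low} gives the stronger bound $\delta_{\rho_j}\ge c\beta_jb_n$.

We sum over $j$, using \eqref{eq:pieces}, Step 3 and Corollary~\ref{cor:lift}(a). Then we pass to degree $N$ by Corollary~\ref{cor:lift}(b). This yields
\[
\delta_\rho\ge c_{R_0}\,\varepsilon\,b_N(1-R_N/R_0),\qquad\delta_\rho\ge\varepsilon\,(c_2b_N-3\tau_N),
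\]
with a new constant $c_{R_0}$ and with $c_2$ absolute. Take $R_0=2+12/c_2$. Where $R_N\le R_0/2$ we use the first bound. Elsewhere $3\tau_N\le c_2b_N/2$ by \eqref{eq:binom}, and we use the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}, estimate \eqref{eq:set}]
Define $A$ by $\langle Ag,g\rangle=M_N\int_\Omega|g|^2\dd\sigma$, and write $\lambda=\lambda_N(x)$. By Corollary~\ref{cor:lift}(a), $0\le\lambda I-A\le\lambda I$. Let $f$ be a unit eigenvector for the largest eigenvalue of $A$, and put $\delta=\lambda-\|A\|\le\lambda-C_{N,\Omega}(\rho)$.

After rotating $f$ and $\Omega$ together, \eqref{eq:main} gives $\|f-Q_0\|^2\le C\delta/W_N$. We apply the triangle inequality for the seminorm defined by $\lambda I-A$. Since $W_N\le b_N\le\lambda$, we get
\[
\lambda-C_{N,\Omega}(Q_0)\le2\delta+2\lambda\|f-Q_0\|^2\le C\lambda\delta/W_N .
\]
Let $\nu=\sigma(\Omega\setminus\Omega^*)\ge\omega\mathcal A_\sigma(\Omega)/2$. Splitting $\Omega$ into its parts inside and outside $\Omega^*$ gives $C_{N,\Omega}(Q_0)\le\Lambda(\omega-\nu)+\nu\Lambda'(\omega)$. By \eqref{eq:Lambda},
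\[
\lambda-C_{N,\Omega}(Q_0)\ge\tfrac12\nu^2|\Lambda''(\omega)|\ge\tfrac18\,W_NR_N\,\mathcal A_\sigma(\Omega)^2 .
\]
The two displays together give \eqref{eq:set}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}, optimality]
Since $1-T(Q_1)\ge\frac12$, we have to show that
\begin{equation}\label{eq:Q1}
\delta_{Q_1}\le C\,W_N .
\end{equation}
We have
\[
C_{N,\Omega^*}(Q_1)=NM_N\int_0^xy^d(1-y)^{N-1}\dd y=\lambda_N-b_N ,
\]
so $\delta_{Q_1}\le b_N$. This proves \eqref{eq:Q1} unless $N=2$, $d\ge2$ and $p=1-\omega$ is smaller than an absolute constant.

In that case put $(u,v)=(d|\zeta_0|^2,d|\zeta_1|^2)$. This pair has density $\frac{d-1}{d}(1-\frac{u+v}d)^{d-2}\ge c$ on $[0,\frac12]^2$, and $M_2|Q_1|^2\le3uv$. Hence $\sigma\{M_2|Q_1|^2<t\}\ge c\,t\log(1/t)$ for small $t$. So there is a set of measure $p$ on which $M_2|Q_1|^2\le Cp/\log(e/p)$, and
\[
\delta_{Q_1}\le\tau_{Q_1}\le\frac{Cp^2}{\log(e/p)} .
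\]
Finally, $p^2\le d^2(1-x)^2\le4b_2$ when $\omega\ge\frac12$.
\end{proof}

The passage from concentration to entropy is by majorization, as in \cite{FNT25}.

\begin{proof}[Proof of Theorem~\ref{thm:Wehrl}]
By \eqref{eq:main} and \eqref{eq:Q1}, $\delta_\rho\ge\kappa\,\delta_{Q_1}$ with $\kappa=c(1-T(\rho))\le1$. For $0<t<1$, let
\[
G_\rho(t)=M_N\int(U_\rho-t)_+\dd\sigma=\max_{0\le x\le1}\big(\lambda_N(x)-\delta_\rho(x)-tM_Nx^d\big).
\]
It follows that
\begin{equation}\label{eq:G}
G_\rho(t)\le(1-\kappa)\,G_{Q_0}(t)+\kappa\,G_{Q_1}(t).
\end{equation}
Up to an affine function, $\Phi(u)$ is the integral against the positive measure $\mathrm d\Phi'(t)$ of $(t-u)_+$ over $t\le\frac12$ and of $(u-t)_+$ over $t>\frac12$. Affine functions of $U_\rho$ have the same integral for all states. Therefore
\[
S_{N,\Phi}(\rho)-S_{N,\Phi}(Q_0)=\int_{(0,1)}\big(G_{Q_0}(t)-G_\rho(t)\big)\dd\Phi'(t),
\]
and \eqref{eq:Wehrl} follows from \eqref{eq:G}.

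It remains to bound $G_{Q_0}(t)-G_{Q_1}(t)$ from below, uniformly in $N$. Let $g(s)=M_N(1-s^{1/N})^d$, so that $G_{Q_0}(t)=\int_t^1g$. Let $x$ attain the maximum in $G_{Q_1}(t)$, and put $u=(1-x)^N$. Then $M_Nx^d=g(u)$ and $\lambda_N(x)=ug(u)+\int_u^1g$. Thus
\[
G_{Q_0}(t)-G_{Q_1}(t)=\int_t^u\big(g(s)-g(u)\big)\dd s+\delta_{Q_1}(x).
\]
By \eqref{eq:main} and $1-x^d\ge u$, we have $\delta_{Q_1}(x)\ge c\,ug(u)/\log(e/u)$. Moreover, $g\ge g_1$ and $-g'\ge-g_1'$ for $g_1(s)=(1-s)^d/d!$. Hence
\[
G_{Q_0}(t)-G_{Q_1}(t)\ge\min_{0\le u\le1}\Big[\int_t^u\big(g_1(s)-g_1(u)\big)\dd s+\frac{c\,ug_1(u)}{\log(e/u)}\Big].
\]
The right side does not depend on $N$. It is positive for $0<t<1$, because the first term vanishes only at $u=t$, where the second does not. If $\Phi$ is not affine, then $\mathrm d\Phi'\ne0$, and the last assertion follows.
\end{proof}

\section{Further observations}\label{sec:further}

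\subsection{The Bargmann--Fock space}
Let $f$ be an entire function on $\C^d$ such that $u=|f|^2e^{-\pi|z|^2}$ has integral $1$, and put $T=\sup u$.

\begin{cor}\label{cor:Fock}
There is an absolute constant $c>0$ such that the following holds. If $\Omega\subset\C^d$ has finite measure and $B$ is the centered ball of the same measure, then
\[
\int_Be^{-\pi|z|^2}\dd z-\int_\Omega u\dd z\ge c\,|\Omega|\,e^{-(d!\,|\Omega|)^{1/d}}\,(1-T).
\]
Moreover,
\[
-\int_{\C^d}u\log u\dd z\ge d+c\,(1-T).
\]
\end{cor}

\begin{proof}
For the first inequality we may assume, by continuity, that $f$ is a polynomial and $\Omega$ is bounded. Use the coordinates $z=\sqrt{N/\pi}\,\zeta'/\zeta_0$, and let $f_N=\zeta_0^Nf(z)\in\Pp^d_N$ for large $N$. On the sphere,
\[
|f_N|^2=|f(z)|^2\Big(1+\frac{\pi|z|^2}N\Big)^{-N},\qquad
M_N\dd\sigma=\frac{d!\,M_N}{N^d}\Big(1+\frac{\pi|z|^2}N\Big)^{-d-1}\dd z .
\]
As $N\to\infty$, the first expression tends uniformly to $u$, and $\|f_N\|\to1$. The measure $\omega_N$ of the set corresponding to $\Omega$ satisfies $M_N\omega_N\to|\Omega|$. Hence $W_N(\omega_N)\to|\Omega|e^{-(d!|\Omega|)^{1/d}}$, and we pass to the limit in \eqref{eq:main}.

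For $f=\sqrt\pi z_1$ and $\Omega=B$, the left side equals $|\Omega|e^{-(d!|\Omega|)^{1/d}}$. So \eqref{eq:G} holds in this setting too, with $1$ and $\sqrt\pi z_1$ in place of $Q_0$ and $Q_1$. We integrate it using $-u\log u=\int_0^1(\min\{u,t\}-tu)\frac{\mathrm dt}{t}$. The entropies of $1$ and $\sqrt\pi z_1$ are $d$ and $d+\gamma$, where $\gamma$ is Euler's constant, and the second inequality follows.
\end{proof}

The example $\sqrt\pi z_1$ shows that both bounds are optimal up to the value of $c$. For $d=1$, the coefficient $|\Omega|e^{-|\Omega|}$ replaces $(1-e^{-|\Omega|})e^{-|\Omega|}$ of \cite{GGRT24}. The entropy bound is a dimension-free form of the one in \cite{FNT25}.

\subsection{The classical entropy and degree one}\label{sec:classical}
For $p>0$, Dirichlet's integral gives
\[
\frac{\int|Q_1|^{2p}\dd\sigma}{\int|Q_0|^{2p}\dd\sigma}=\frac{N^p\,\Gamma(p(N-1)+1)\,\Gamma(p+1)}{\Gamma(pN+1)},
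\]
which does not depend on $d$. Differentiating at $p=1$, we find for $\Phi(t)=t\log t$ that
\[
\Gamma_{N,\Phi}=\sum_{k=1}^{N-1}\frac1k-\log N\ge1-\log2 .
\]
Theorem~\ref{thm:Wehrl} thus gives $S_{N,\Phi}(\rho)-S_{N,\Phi}(Q_0)\ge c\,(1-T(\rho))$ for the classical Wehrl entropy, with $c$ absolute.

For $N=1$, Lemma~\ref{lem:one} gives $\delta_\rho\ge(1-T(\rho))\,b_1/(8+8R_1)$ for all states. So the concentration inequality is stable for sets of every measure in that degree as well.

\end{document}
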